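\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Parametrization of Matricial Hausdorff Moment
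Sequences by Canonical Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritzsche, Kirstein, and M\"adler parametrized all finite and infinite moment
sequences of matrix-valued measures on a compact interval by Hermitian canonical
moments. We give a short proof of their theorem which uses only elementary linear
algebra. It rests on a two-squares identity connecting the block Hankel forms of
consecutive orders. No invertibility is assumed, and degenerate sequences need no
separate treatment.
\end{abstract}

\begin{description}
\item[Keywords:] Matricial Hausdorff moment sequences, canonical moments, block
Hankel matrices, Schur complement, two-squares identity.
\end{description}

\section{Introduction}

In this paper, we give a new proof of the main theorem of
Fritzsche/Kirstein/M\"adler \cite[Thm.~6.30]{FKM2}. That theorem provides an
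explicit bijection between the moment sequences of non-negative Hermitian
$q\times q$ measures on an interval $[\alpha,\beta]$ and a recursively described
class of sequences of non-negative Hermitian matrices. Two facts lie behind it.
First, once the moments $s_0,\dots,s_m$ are fixed, the admissible values of
$s_{m+1}$ form a matricial interval. Second, the length of this interval can be
computed from the length of the preceding interval and the position of $s_m$ in
it. Our aim is to read off both facts from a single identity.

We briefly recall the background. Scalar canonical moments were developed by
Skibinsky~\cite{Sk}; their theory and earlier history can be found in
Dette/Studden~\cite{DS1}. Dette and Studden~\cite{DS2} introduced matrix canonical
moments at interior points of the moment space and obtained the recursion for the
interval lengths there. At such points, canonical moments are also related to
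matrix Verblunsky coefficients through the Szeg\H{o} mapping (see
Dette/Wagener~\cite{DW} and Damanik/Pushnitski/Simon~\cite[Sec.~4]{DPS}). At
boundary points the block Hankel matrices may be singular, and one has to work with
Moore--Penrose inverses. In this generality the two facts were proved in
\cite[Thms.~11.2 and~10.14]{FKM1}, and the parametrization was derived from them
in~\cite{FKM2}. The later papers \cite{FKM3,FKM4} build on these results. We know
of no other proof which includes the degenerate case.

Our approach is to regard the two block Hankel matrices of order $m$ as one
quadratic form $Q_m$ on pairs of vector polynomials. A linear substitution
identifies $(\beta-\alpha)Q_m$ with the restriction of $Q_{m+1}$ to the pairs whose
two top coefficients agree. Both facts then follow by minimizing over the remaining
coefficients. No result from the papers just mentioned, and no theorem on moment
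problems, is used.

The material is arranged in the following way. Section~\ref{S:seq} contains the
definitions. In Section~\ref{S:id} we establish the identity (Lemma~\ref{L:key}),
and in Section~\ref{S:par} we deduce the two facts and the parametrization
(Theorem~\ref{T:main}). Section~\ref{S:rel} compares the argument with earlier ones
and names the sources of its ingredients. Two standard matrix lemmas are proved in
Appendix~\ref{S:app}.

\section{Matricial Hausdorff moment sequences and the associated intervals}
\label{S:seq}

We fix $q\in\NN$, $\kappa\in\NN_0\cup\{\infty\}$, and real numbers $\alpha<\beta$.
We put
\[
 \delta:=\beta-\alpha,\qquad u(x):=x-\alpha,\qquad v(x):=\beta-x,
 \qquad\text{so that}\qquad u+v=\delta>0 .
\]
The Moore--Penrose inverse of a matrix $A$ is written $A^\dagger$, and $P_A$ is the
orthogonal projection onto the column space of $A$. The relation $A\preceq B$ means
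that $A$ and $B$ are Hermitian and $B-A$ is non-negative Hermitian. We write
$[A,B]:=\{X: A\preceq X\preceq B\}$. If $A\succeq0$, then $A^{1/2}$ is its
non-negative Hermitian square root. Up to notation, the following definitions are
those of \cite[Sec.~5]{FKM2}.

\begin{notation}
Let $(s_j)_{j=0}^\kappa$ be a sequence in $\CC^{q\times q}$ and let
$w=\sum_iw_ix^i$ be one of the polynomials $1,u,v,uv$. Whenever the required terms
of the sequence exist, let
\[
 s^w_j:=\sum_iw_is_{i+j},\qquad
 H^w_n:=[s^w_{j+k}]_{j,k=0}^n,\qquad
 \Theta^w_n:=\row(s^w_j)_{j=n}^{2n-1}\,(H^w_{n-1})^\dagger\,
             \col(s^w_j)_{j=n}^{2n-1}.
\]
Here $H^w_{-1}$ is the empty matrix and $\Theta^w_0:=0$.
\end{notation}

\begin{definition}
The \emph{Hankel pair of order $m$} is $(H^1_n,H^{uv}_{n-1})$ if $m=2n$, and
$(H^u_n,H^v_n)$ if $m=2n+1$. Let $\cF_m$ be the set of sequences $(s_j)_{j=0}^m$ in
$\CC^{q\times q}$ for which both members of this pair are non-negative Hermitian.
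Let $\cF_\infty$ be the set of sequences $(s_j)_{j=0}^\infty$ with
$(s_j)_{j=0}^m\in\cF_m$ for all $m\in\NN_0$.
\end{definition}

The class $\cF_\kappa$ consists exactly of the sequences of moments of orders
$0,\dots,\kappa$ of non-negative Hermitian $q\times q$ measures on $[\alpha,\beta]$
(see \cite{CDFK1,CDFK2} and \cite[Thm.~5.3]{FKM2}). This explains the terminology,
but will not be needed.

\begin{definition}
For a sequence $(s_j)_{j=0}^\kappa$ in $\CC^{q\times q}$, the \emph{interval
endpoints} $\fa_m$ and $\fb_m$, $0\le m\le\kappa$, are given by
\begin{align*}
 \fa_{2n}&:=\alpha s_{2n}+\Theta^u_n,&
 \fb_{2n}&:=\beta s_{2n}-\Theta^v_n,\\
 \fa_{2n+1}&:=\Theta^1_{n+1},&
 \fb_{2n+1}&:=-\alpha\beta s_{2n}+(\alpha+\beta)s_{2n+1}-\Theta^{uv}_n .
\end{align*}
The \emph{interval lengths} are $\fd_m:=\fb_m-\fa_m$. For $1\le m\le\kappa$, let
\begin{equation}\label{E:AB}
 A_m:=s_m-\fa_{m-1},\qquad B_m:=\fb_{m-1}-s_m,
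 \qquad\text{so that}\qquad A_m+B_m=\fd_{m-1}.
\end{equation}
\end{definition}

\begin{remark}\label{R:schur}
The matrices $\fa_m,\fb_m,\fd_m$ depend only on $s_0,\dots,s_m$, and
$\fd_0=\delta s_0$. The Schur complement of $H^w_{n-1}$ in $H^w_n$ is
$s^w_{2n}-\Theta^w_n$. Inserting the definitions shows that $A_m$ and $B_m$ are
these Schur complements for the first and the second member, respectively, of the
Hankel pair of order $m$.
\end{remark}

\begin{remark}\label{R:herm}
If $(s_j)_{j=0}^m\in\cF_m$, then $s_0,\dots,s_m$ are Hermitian, and hence so are
$\fa_m,\fb_m,\fd_m$. Indeed, the blocks of a Hermitian block Hankel matrix are
Hermitian. This settles the case of even $m$. For odd $m$, use in addition
$\delta s_j=s^u_j+s^v_j$ for $j<m$ and $s_m=s^u_{m-1}+\alpha s_{m-1}$.
\end{remark}

\section{An identity connecting Hankel pairs of consecutive orders}\label{S:id}

In this section, $(s_j)_{j=0}^\infty$ is an arbitrary sequence of Hermitian
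$q\times q$ matrices. To apply the results to a finite sequence, we pad it with
zero matrices.

For polynomials $f=\sum_kf_kx^k$ and $g=\sum_jg_jx^j$ with coefficients in $\CC^q$,
let
\[
 \ip fg:=\sum_{j,k}g_j^*s_{j+k}f_k .
\]
This Hermitian form, which may be indefinite, satisfies $\ip{xf}{g}=\ip{f}{xg}$.
Therefore
\begin{equation}\label{E:sym}
 \ip{wf}{g}=\ip{f}{wg}\qquad\text{for every real scalar polynomial }w.
\end{equation}
Let $\cP_n$ be the space of $\CC^q$-valued polynomials of degree at most $n$. By
the \emph{top coefficient} of an element of $\cP_n$ we mean its coefficient of
$x^n$, which may be zero. The only element of $\cP_{-1}:=\{0\}$ has top
coefficient $0$.

\begin{notation}
For $m\in\NN_0$, define a space $\cV_m$ and a quadratic form $Q_m$ on it by
\begin{align*}
 \cV_{2n}&:=\cP_n\times\cP_{n-1},& Q_{2n}(f,g)&:=\ip ff+\ip{uvg}{g},\\
 \cV_{2n+1}&:=\cP_n\times\cP_n,& Q_{2n+1}(f,g)&:=\ip{uf}{f}+\ip{vg}{g}.
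\end{align*}
For $\xi,\eta\in\CC^q$, let $\cV_m(\xi,\eta)$ be the set of all $(f,g)\in\cV_m$
such that $f$ has top coefficient $\xi$ and $g$ has top coefficient $\eta$.
\end{notation}

We have $\dim\cV_m=(m+1)q$. In terms of the coefficients of $f$, the form
$f\mapsto\ip{wf}{f}$ on $\cP_n$ has the matrix $H^w_n$. Thus the matrices of the
two summands of $Q_m$ form the Hankel pair of order $m$, and
\begin{equation}\label{E:FQ}
 (s_j)_{j=0}^m\in\cF_m\quad\Longleftrightarrow\quad Q_m\ge0\text{ on }\cV_m .
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{L:key}
Let $m\in\NN_0$ and define $T_m\colon\cV_m\to\cV_{m+1}$ by
\[
 T_m(f,g):=
 \begin{cases}
  (f-vg,\;f+ug)&\text{if $m$ is even},\\
  (uf-vg,\;f+g)&\text{if $m$ is odd}.
 \end{cases}
\]
Then:
\begin{enumerate}
\item[(a)] $Q_{m+1}\circ T_m=\delta Q_m$.
\item[(b)] For each $\zeta\in\CC^q$, the map $T_m$ sends
$\bigcup_{\xi+\eta=\zeta}\cV_m(\xi,\eta)$ onto $\cV_{m+1}(\zeta,\zeta)$.
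\end{enumerate}
\end{lemma}

\begin{proof}
(a) We expand $Q_{m+1}(T_m(f,g))$ using \eqref{E:sym}. The mixed term
$2\re\ip{uvf}{g}$ occurs once with each sign and cancels. For even and odd $m$,
respectively, this leaves
\begin{align*}
 \ip{u(f-vg)}{f-vg}+\ip{v(f+ug)}{f+ug}&=\ip{(u+v)f}{f}+\ip{(u+v)uvg}{g},\\
 \ip{uf-vg}{uf-vg}+\ip{uv(f+g)}{f+g}&=\ip{(u+v)uf}{f}+\ip{(u+v)vg}{g}.
\end{align*}
Since $u+v=\delta$, the right-hand side is $\delta Q_m(f,g)$.

(b) The polynomials $u$ and $-v$ are monic of degree one. So, if
$(f,g)\in\cV_m(\xi,\eta)$, both components of $T_m(f,g)$ have top coefficient
$\xi+\eta$. It remains to see that the image of $T_m$ is the whole subspace of
pairs in $\cV_{m+1}$ with equal top coefficients. That subspace has dimension
$(m+2)q-q=\dim\cV_m$. Moreover, the linear map $T_m$ is injective, because both
$\bigl[\begin{smallmatrix}1&-v\\1&u\end{smallmatrix}\bigr]$ and
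$\bigl[\begin{smallmatrix}u&-v\\1&1\end{smallmatrix}\bigr]$ have determinant
$\delta\ne0$.
\end{proof}

We now minimize over the lower coefficients. Note that the following lemma does not
assume $Q_{m+1}\ge0$.

\begin{lemma}\label{L:min}
Let $m\in\NN_0$ and suppose that $Q_m\ge0$. Then, for all $\xi,\eta\in\CC^q$,
\[
 \min_{\cV_{m+1}(\xi,\eta)}Q_{m+1}=\xi^*A_{m+1}\xi+\eta^*B_{m+1}\eta .
\]
\end{lemma}

\begin{proof}
Write $Q_{m+1}(f,g)=Q'(f)+Q''(g)$ for the two summands in its definition. By
Lemma~\ref{L:key}, we have $Q'(f)+Q''(g)\ge0$ whenever $f$ and $g$ have the same
top coefficient. Fixing one $g$ with top coefficient $\xi$, we see that $Q'$ is
bounded below on the set of all $f$ with top coefficient $\xi$. By
Lemma~\ref{L:schur} and Remark~\ref{R:schur}, it has a minimum on this set, equal
to $\xi^*A_{m+1}\xi$. In the same way, the minimum of $Q''$ over all $g$ with top
coefficient $\eta$ is $\eta^*B_{m+1}\eta$.
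\end{proof}

\section{The parametrization by matricial canonical moments}\label{S:par}

We first obtain the two facts described in the introduction.

\begin{proposition}[cf.\ {\cite[Prop.~7.7(a) and Thm.~11.2]{FKM1}}]\label{P:ext}
Let $m\in\NN_0$. A sequence $(s_j)_{j=0}^{m+1}$ in $\CC^{q\times q}$ belongs to
$\cF_{m+1}$ if and only if $(s_j)_{j=0}^m\in\cF_m$ and $s_{m+1}\in[\fa_m,\fb_m]$.
\end{proposition}

\begin{proof}
By Remark~\ref{R:herm}, either condition forces $s_0,\dots,s_{m+1}$ to be
Hermitian, so \eqref{E:FQ} applies. If $Q_{m+1}\ge0$, then $Q_m\ge0$ by
Lemma~\ref{L:key}(a). If $Q_m\ge0$, then Lemma~\ref{L:min} shows that $Q_{m+1}\ge0$
holds exactly when $A_{m+1}\succeq0$ and $B_{m+1}\succeq0$, that is, when
$s_{m+1}\in[\fa_m,\fb_m]$.
\end{proof}

\begin{proposition}[cf.\ {\cite[Thm.~10.14]{FKM1}}]\label{P:len}
Let $m\in\NN$ and $(s_j)_{j=0}^m\in\cF_m$. Then, for all $\zeta\in\CC^q$,
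\begin{equation}\label{E:len}
 \zeta^*\fd_m\zeta
 =\delta\min_{\xi+\eta=\zeta}\bigl(\xi^*A_m\xi+\eta^*B_m\eta\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Pad the sequence with zeros. We have $Q_m\ge0$ and hence $Q_{m-1}\ge0$. Since
$\fd_m=A_{m+1}+B_{m+1}$, Lemmas~\ref{L:min} and~\ref{L:key} give
\[
 \zeta^*\fd_m\zeta
 =\min_{\cV_{m+1}(\zeta,\zeta)}Q_{m+1}
 =\delta\min_{\xi+\eta=\zeta}\;\min_{\cV_m(\xi,\eta)}Q_m .
\]
By Lemma~\ref{L:min} with $m-1$ in place of $m$, the inner minimum exists and
equals $\xi^*A_m\xi+\eta^*B_m\eta$.
\end{proof}

Next we recall the parameters and the set in which they vary. If
$(s_j)_{j=0}^\kappa\in\cF_\kappa$, then Proposition~\ref{P:ext} yields
$\fa_{j-1}\preceq s_j\preceq\fb_{j-1}$, and thus $\fd_{j-1}\succeq0$, for
$1\le j\le\kappa$. Hence the square roots in the following definition exist.

\begin{definition}[{\cite[Def.~6.21]{FKM2}}]\label{D:e}
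Let $(s_j)_{j=0}^\kappa\in\cF_\kappa$. For $1\le j\le\kappa$, let $F_j:=A_j$ if $j$
is even and $F_j:=B_j$ if $j$ is odd. (This matrix is called $\mathfrak f_{2j}$
in~\cite{FKM2}.) The \emph{interval parameters}, or \emph{matricial canonical
moments}, of the sequence are
\[
 \fe_0:=s_0,\qquad
 \fe_j:=(\fd_{j-1}^{1/2})^\dagger F_j\,(\fd_{j-1}^{1/2})^\dagger
 \qquad(1\le j\le\kappa).
\]
\end{definition}

\begin{notation}[{\cite[Notation~6.28]{FKM2}}]\label{N:E}
Let $\cE_\kappa$ be the set of sequences $(e_j)_{j=0}^\kappa$ in $\CC^{q\times q}$
with $e_0\succeq0$ and $e_j\in[0,P_{d_{j-1}}]$ for $1\le j\le\kappa$, where
\begin{equation}\label{E:rec}
 d_0:=\delta e_0,\qquad
 d_j:=\delta\,d_{j-1}^{1/2}e_j^{1/2}(P_{d_{j-1}}-e_j)e_j^{1/2}d_{j-1}^{1/2}.
\end{equation}
The conditions on $e_0,\dots,e_j$ ensure that $d_j\succeq0$, so the recursion makes
sense.
\end{notation}

\begin{theorem}[{\cite[Thm.~6.30]{FKM2}}]\label{T:main}
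For every $\kappa\in\NN_0\cup\{\infty\}$, the assignment
$(s_j)_{j=0}^\kappa\mapsto(\fe_j)_{j=0}^\kappa$ defines a bijection
$\Sigma_\kappa\colon\cF_\kappa\to\cE_\kappa$. Moreover, the matrices $d_j$ obtained
from \eqref{E:rec} with $e_j=\fe_j$ are the interval lengths $\fd_j$.
\end{theorem}

\begin{proof}
Since $\fe_j$ and $\fd_j$ depend only on $s_0,\dots,s_j$, the assignment commutes
with truncation. We treat finite $\kappa$ by induction. The case $\kappa=0$ holds
because $\fe_0=s_0$ and $\fd_0=\delta s_0$.

Assume the theorem for $\kappa=m$. Fix $s\in\cF_m$, let $e:=\Sigma_m(s)$, and put
$D:=\fd_m=d_m\succeq0$. By Proposition~\ref{P:ext}, the extensions of $s$ in
$\cF_{m+1}$ are given by $s_{m+1}\in[\fa_m,\fb_m]$. By Notation~\ref{N:E}, the
extensions of $e$ in $\cE_{m+1}$ are given by $e_{m+1}\in[0,P_D]$. Now consider
\[
 [\fa_m,\fb_m]\longrightarrow[0,D]\longrightarrow[0,P_D],\qquad
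 s_{m+1}\longmapsto F_{m+1}\longmapsto\fe_{m+1}.
\]
The first map is $X\mapsto X-\fa_m$ or $X\mapsto\fb_m-X$, so it is bijective. The
second is bijective by Lemma~\ref{L:int}(a). Thus the extensions of $s$ correspond
bijectively to those of $e$. Every element of $\cF_{m+1}$ extends an element of
$\cF_m$ by Proposition~\ref{P:ext}, every element of $\cE_{m+1}$ extends an element
of $\cE_m$, and $\Sigma_m$ is bijective. Hence $\Sigma_{m+1}$ is a bijection from
$\cF_{m+1}$ onto $\cE_{m+1}$.

By \eqref{E:AB}, the matrices $A_{m+1}$ and $B_{m+1}$ are $F_{m+1}$ and $D-F_{m+1}$
in some order, and the order does not affect the minimum in \eqref{E:len}. So
Proposition~\ref{P:len} and Lemma~\ref{L:int}(b) give
\[
 \zeta^*\fd_{m+1}\zeta
 =\delta\,\zeta^*D^{1/2}\fe_{m+1}^{1/2}(P_D-\fe_{m+1})\fe_{m+1}^{1/2}D^{1/2}\zeta
 =\zeta^*d_{m+1}\zeta
\]
for all $\zeta\in\CC^q$. Therefore $\fd_{m+1}=d_{m+1}$, which completes the
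induction.

Finally, an infinite sequence lies in $\cF_\infty$ (or $\cE_\infty$) exactly when
each of its truncations lies in the corresponding $\cF_m$ (or $\cE_m$). The
bijections $\Sigma_m$ commute with truncation, and hence so do their inverses. This
gives the case $\kappa=\infty$.
\end{proof}

\section{Interrelations with earlier approaches}\label{S:rel}

Anderson and Duffin~\cite{AD} showed that, for $A,B\succeq0$, the minimum of
$\xi^*A\xi+\eta^*B\eta$ subject to $\xi+\eta=\zeta$ is the quadratic form of the
parallel sum $A(A+B)^\dagger B$. Thus \eqref{E:len} is the variational form of the
formula $\fd_m=\delta A_m(A_m+B_m)^\dagger B_m$ of \cite[Thm.~10.14]{FKM1}. For
interior points and the interval $[0,1]$, that formula goes back to the proof of
\cite[Thm.~2.7]{DS2}.

The proof of Theorem~\ref{T:main} in~\cite{FKM2} takes from~\cite{FKM1} the
parallel sum formula (pp.~32--37 of the preprint), the extension theorem, the
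non-negativity of the interval lengths, and relations between column spaces and
null spaces (Thms.~10.14 and~11.2 and Props.~10.15 and~10.18 there). It then
factors $\Sigma_\kappa$ through an intermediate class of sequences
$(\mathfrak f_j)_{j=0}^{2\kappa}$, with the help of the parametrization belonging
to a half-line \cite[Thm.~6.20 and Prop.~6.29]{FKM2}. Here, Lemmas~\ref{L:key}
and~\ref{L:min} replace the imported results, and neither the intermediate class
nor the half-line theory appears. Singular Hankel matrices cause no extra work,
because the column space condition needed for a Schur complement is automatic for
a quadratic function which is bounded below.

The plan of extending a sequence one moment at a time is that of
\cite{Sk,DS2,FKM1,FKM2}, and our tools are classical. The computation in
Lemma~\ref{L:key}(a) is a case of Brahmagupta's composition identity, applied to
the forms $X^2+uvY^2$ and $uX^2+vY^2$. These forms and their multiplicativity are
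familiar from the Markov--Luk\'acs description of the polynomials which are
non-negative on an interval (for that theorem, see \cite[Ch.~III]{KN}). The
description of a Schur complement as a minimum goes back to M.~G.~Kre\u{\i}n (see
Anderson/Trapp~\cite{AT}), and its use with Moore--Penrose inverses to
Albert~\cite{Al}. Our contribution is the observation that the composition identity
identifies $\cV_m$ with exactly the pairs in $\cV_{m+1}$ having equal top
coefficients, and that this yields both Propositions~\ref{P:ext} and~\ref{P:len}.

\appendix
\section{Two facts from matrix theory}\label{S:app}

Both lemmas are known. For the first, compare \cite{Al,AT}; for the second, compare
\cite{AD}, \cite[Lem.~10.1]{FKM1}, and the proof of \cite[Prop.~6.29]{FKM2}. We
prove them to keep the paper self-contained.

\begin{lemma}\label{L:schur}
Let $M=\bigl[\begin{smallmatrix}H&Y\\Y^*&C\end{smallmatrix}\bigr]$ be a Hermitian
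matrix with $q\times q$ block $C$, and let $\xi\in\CC^q$. If the function
$\varphi(z):=\col(z,\xi)^*M\col(z,\xi)$ is bounded below, then it has the minimum
$\xi^*(C-Y^*H^\dagger Y)\xi$. If $H$ is empty, then $Y^*H^\dagger Y$ is read
as $0$.
\end{lemma}

\begin{proof}
We have $\varphi(z)=z^*Hz+2\re(z^*Y\xi)+\xi^*C\xi$. As $\varphi(tz)$ is bounded
below for $t\in\CC$, we get $z^*Hz\ge0$ for all $z$, and $z^*Y\xi=0$ whenever
$Hz=0$. Hence $H\succeq0$, and $Y\xi$ lies in the column space of $H$. With
$h:=H^\dagger Y\xi$ we therefore have $Hh=Y\xi$ and
\[
 \varphi(z)=(z+h)^*H(z+h)+\xi^*(C-Y^*H^\dagger Y)\xi .
\]
The minimum is attained at $z=-h$.
\end{proof}

\begin{lemma}\label{L:int}
Let $D\succeq0$ be a $q\times q$ matrix, let $R:=D^{1/2}$, and let $P:=P_D$. Then:
\begin{enumerate}
\item[(a)] The map $F\mapsto R^\dagger FR^\dagger$ is a bijection from $[0,D]$ onto
$[0,P]$, with inverse $E\mapsto RER$.
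\item[(b)] If $F\in[0,D]$, $E:=R^\dagger FR^\dagger$, and $\zeta\in\CC^q$, then
\[
 \min_{\xi+\eta=\zeta}\bigl(\xi^*F\xi+\eta^*(D-F)\eta\bigr)
 =\zeta^*RE^{1/2}(P-E)E^{1/2}R\zeta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $RR^\dagger=R^\dagger R=P$, hence $R^\dagger DR^\dagger=P$ and $RPR=D$.
Both maps preserve $\preceq$, so they send the two intervals into each other. Their
composition in either order is $X\mapsto PXP$. If $X$ lies in either interval and
$z\in\ker D=\ker P$, then $z^*Xz=0$ and thus $Xz=0$. Hence $X=XP$ and, taking
adjoints, $X=PX=PXP$.

(b) Inserting $\xi=\zeta-\eta$, $F=RER$, and $D=R^2$, we obtain
\begin{align*}
 \xi^*F\xi+\eta^*(D-F)\eta
 &=\zeta^*F\zeta-2\re(\eta^*F\zeta)+\eta^*D\eta\\
 &=\lVert R\eta-ER\zeta\rVert^2+\zeta^*R(E-E^2)R\zeta .
\end{align*}
Since $PE=E$, the Euclidean norm on the right vanishes for $\eta=R^\dagger ER\zeta$.
Finally, $E^{1/2}$ has the same column space as $E$. Hence $PE^{1/2}=E^{1/2}$ and
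$E-E^2=E^{1/2}(P-E)E^{1/2}$.
\end{proof}

\end{document}
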